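# A stable pumped continuous atom laser at any repulsive scattering length

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A condensate can now be replenished indefinitely [1], and an atom laser has been pumped while emitting a beam [2]. A continuous wave (cw) source must also settle to a single frequency, rather than feed its own collective excitations. Robins, Savage and Ostrovskaya [3,4] introduced a mean field model containing the pump reservoir, the laser mode and the falling beam. They observed steady output in one-dimensional simulations and attributed it to three-body recombination.

Here we prove that this model, with an absorber at the edge of the trap, has a nonlinearly stable single-mode state when gain and loss are weak. The result holds in one, two and three dimensions, for every atom number and every positive scattering length, with or without recombination. The absorber need take only an arbitrarily small share of the flux. The main new ingredient is an inequality: far from the trap centre, every Bogoliubov excitation outweighs the condensate by an arbitrarily large factor, uniformly over the whole spectrum.

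Mode selection by a position-dependent loss is due to Kneer et al. [5], who demonstrated it numerically in one dimension without a beam. Haine et al. [6], using a spatially resolved reservoir, found the laser to be unstable below a critical scattering length. Narrow pumping lowers this critical value [7], while feedback usually leaves the stability class unchanged [8]. These stability results are numerical, as are those for a thermal pump [9] and for the related polariton equation [10]. For the latter, ground states have been constructed rigorously [11]. We know of no earlier stability proof that includes the beam. Our theorem also covers the reservoir of [6], where the absorber removes the critical scattering length.

## 2 The model

Let $x\in\mathbb R^d$ with $d=1,2,3$, let $r=|x|$, and put $H_a=-\frac12\Delta+\frac12r^2$ and $H_b=-\frac12\Delta+Gx_1$. In the units of [3], the laser mode $\Psi_a$, the beam $\Psi_b$ and the reservoir population $N_u$ obey

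$$
\begin{aligned}
i\partial_t\Psi_a&=\big[H_a+U_a|\Psi_a|^2+U_{ab}|\Psi_b|^2-i\gamma_r(|\Psi_a|^4+|\Psi_b|^4)+\tfrac i2\gamma_pN_u-iW_a\big]\Psi_a+\gamma_Re^{ik\cdot x}\Psi_b,\\
i\partial_t\Psi_b&=\big[H_b+U_b|\Psi_b|^2+U_{ab}|\Psi_a|^2-i\gamma_r(|\Psi_a|^4+|\Psi_b|^4)-iW_b\big]\Psi_b+\gamma_Re^{-ik\cdot x}\Psi_a,\\
\dot N_u&=R-\gamma_uN_u-\gamma_pN_u\|\Psi_a\|^2 .
\end{aligned}\tag{1}
$$

Here $R$ is the pump rate, $\gamma_r$ the recombination coefficient and $\gamma_R$ the Raman coupling. We assume $U_a,\gamma_u,\gamma_p>0$. The real parameters $U_b,U_{ab},G,k$ are arbitrary. Unmarked norms and inner products are those of $L^2$.

The only additions to [3] are the absorbers $W_a$ and $W_b$. The simulations there also had absorbing boundaries, although the equations did not show them.

- $W_b\ge0$ represents a detector. It is smooth and equals a constant $W_b^\infty>0$ outside some ball. It may vanish on as large a ball as we wish.
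- $W_a=\varepsilon W$ represents an evaporative knife. We call $W$ a *knife with onset $L$* if it is a smooth nondecreasing function of $r$ that vanishes for $r\le L$ and equals a constant $W^\infty>0$ for large $r$.

The small parameter $\varepsilon$ measures gain and loss against the trap frequency. We set

$$R=\varepsilon P,\quad \gamma_r=\varepsilon\gamma,\quad \gamma_R=\sqrt\varepsilon\,\kappa,\qquad \Psi_a=a,\quad \Psi_b=\sqrt\varepsilon\,b,\quad N_u=\varepsilon n,$$

with $\gamma,\kappa\ge0$. The interactions are not scaled. Writing $\Theta=\gamma(|a|^4+\varepsilon^2|b|^4)$, we obtain

$$
\begin{aligned}
\partial_ta&=-i(H_a+U_a|a|^2)a+\varepsilon\big[(\tfrac12\gamma_pn-W-\Theta-iU_{ab}|b|^2)a-i\kappa e^{ik\cdot x}b\big],\\
\partial_tb&=-i(H_b+U_{ab}|a|^2)b-W_bb-i\kappa e^{-ik\cdot x}a-\varepsilon(\Theta+iU_b|b|^2)b,\\
\dot n&=P-(\gamma_u+\gamma_p\|a\|^2)n .
\end{aligned}\tag{2}
$$

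Let $\Sigma^m$ be the domain of $H_a^{m/2}$ with norm $\|H_a^{m/2}\psi\|$. Our phase space is $\mathcal H=\Sigma^2\times\Sigma^2\times\mathbb R$. The space $\Sigma^2$ is an algebra of bounded functions. On it $e^{-itH_a}$ is isometric, and $e^{-itH_b}$ grows at most polynomially because it transforms $x$ and $\nabla$ affinely. Hence (2) has a local flow on $\mathcal H$ that is smooth in the initial data.

### The ground state

Let $\phi>0$ be the ground state with $N$ atoms [12], so that $(H_a+U_a\rho)\phi=\mu\phi$ with $\rho=\phi^2$ and $\int\rho=N$. We use the following standard facts.

The function $\phi$ is radial, nonincreasing and Schwartz. By Liouville–Green asymptotics, $s=-\phi'/\phi$ satisfies $s/r\to1$. The operator $L_-=H_a+U_a\rho-\mu$ is nonnegative, with kernel spanned by $\phi$. The operator $L_+=L_-+2U_a\rho$ is positive, with a positivity-improving inverse. Thus $\phi$ is smooth in $N$, and $L_+\partial_N\phi=\mu_N\phi$ with $\mu_N=d\mu/dN>0$. Also $z=\partial_N\phi/\phi>0$.

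Define $\mathcal Lh=-(2\rho)^{-1}\nabla\cdot(\rho\nabla h)$, so that $L_-(\phi h)=\phi\mathcal Lh$, and put

$$Y=\frac1{\rho r^{d-1}}\int_0^r\rho\,t^{d-1}dt,\qquad \bar Y=\frac1{\rho r^{d-1}}\int_r^\infty\rho\,t^{d-1}dt .$$

As $r\to\infty$, l'Hôpital's rule gives

$$\bar Y\sim\frac1{2r},\qquad \bar Y'\to0,\qquad Y\sim\frac{\rm const}{\rho r^{d-1}},\qquad Y'\sim2rY.\tag{3}$$

**Lemma 1.** *The functions $s$ and $z$ are nondecreasing in $r$, and $z\to\infty$. Moreover $s>0$ and $Y'\ge Y/r>0$ for $r>0$.*

*Proof.* Differentiating the ground state equation in $r$ and in $N$ gives

$$\Big(\mathcal L+2U_a\rho+\frac{d-1}{2r^2}\Big)s=r,\qquad(\mathcal L+2U_a\rho)z=\mu_N .$$

For $y=s$ or $z$, the flux $\zeta=\rho r^{d-1}y'$ therefore satisfies $\zeta'=2\rho r^{d-1}(A_1y-A_2)$, where $A_1>0$ is nonincreasing and $A_2$ is nondecreasing. Also $y\ge0$, $\zeta(0^+)\ge0$ and $\zeta(\infty)=0$.

On a maximal interval where $\zeta<0$, the factor $A_1y-A_2$ would be nonincreasing. But $\zeta'$ would have to change from negative to positive there. Hence $y'\ge0$.

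The first equation forbids $s$ to vanish on an interval, so $s>0$. Integrating the second from infinity gives $z'\sim2\mu_N\bar Y\sim\mu_N/r$, so $z\to\infty$. Finally, $Y/r=\int_0^1t^{d-1}\rho(tr)/\rho(r)\,dt$ is nondecreasing because $s$ is. ∎

### The beam

We need a compact form of the local smoothing effect [13].

**Lemma 2.** *Let $H=H_a$ or $H_b$, let $K\in\Sigma^2$, and let $\mathcal X=L^2$ or $\Sigma^2$.*

*(i) For solutions of $i\partial_t\psi=H\psi+F$, the map $(\psi(0),F)\mapsto K\psi$ is compact from $\mathcal X\times L^2([0,t_1];\mathcal X)$ to $L^2([0,t_1];\mathcal X)$.*

*(ii) $\|K(H_a-E-i)^{-1}\|\to0$ as $E\to\infty$.*

*Proof.* By density we may take $K\in C_c^\infty$. For almost every $t$ the integral kernel of $e^{-itH}$ is bounded. Hence $K_t=Ke^{-itH}\bar K$ is Hilbert–Schmidt, and its operator norm is bounded uniformly in $t$.

For $\mathcal X=L^2$, the two terms of Duhamel's formula define maps $\mathcal T$ for which $\mathcal T\mathcal T^*$ has kernel $K_{t-t'}$ or $\min(t,t')K_{t-t'}$. Both are compact. For $\mathcal X=\Sigma^2$, apply this to $O\psi$, where $O$ is a monomial of degree at most two in $x$ and $\nabla$. The commutator $[O,H]$ again has degree at most two, so it can be included in $F$.

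In (ii), the square of the norm is $\|\frac12\int e^{-|t|+iEt}K_t\,dt\|$, which tends to zero by the Riemann–Lebesgue lemma. ∎

We also use a standard semigroup result [14, Sect. V.3]. Suppose a semigroup differs, at each time, by a compact operator from one of size $O(e^{-\alpha t})$. Then for $\alpha'<\alpha$ it is the sum of an $O(e^{-\alpha't})$ term and the contributions of finitely many eigenvalues of finite algebraic multiplicity.

**Lemma 3.** *The operator $B=-i(H_b+U_{ab}\rho-\mu)-W_b$ generates an exponentially decaying semigroup on $L^2$ and on $\Sigma^2$.*

*Proof.* It differs from $-i(H_b-\mu)-W_b^\infty$ by a function in $\Sigma^2$. By Duhamel's formula and Lemma 2, the two semigroups differ by a compact operator, so only eigenvalues need be considered. If $B\psi=\lambda\psi$, then $\operatorname{Re}\lambda\,\|\psi\|^2=-\int W_b|\psi|^2$. This is negative, since by unique continuation $\psi$ cannot vanish outside a ball. ∎

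## 3 Rate equations

Equations (2) give the exact balance $d\|a\|^2/dt=\varepsilon\mathcal R$, where

$$\mathcal R=\gamma_pn\|a\|^2-2\int(W+\Theta)|a|^2+2\kappa\operatorname{Im}\langle a,e^{ik\cdot x}b\rangle.\tag{4}$$

At $\varepsilon=0$ there is a family of states rotating at frequency $\mu$,

$$(a,b,n)=\Big(\phi,\ \kappa\beta,\ \frac P{\gamma_u+\gamma_pN}\Big),\qquad\beta=iB^{-1}(e^{-ik\cdot x}\phi).\tag{5}$$

The equation for $\beta$ gives $-2\operatorname{Im}\langle\phi,e^{ik\cdot x}\beta\rangle=2\int W_b|\beta|^2=:J>0$. Write $\langle h\rangle=N^{-1}\int h\rho$. On the family (5),

$$\mathcal R=\frac{\gamma_pN}{\gamma_u+\gamma_pN}\,\big(P-P_*(N)\big),\tag{6}$$

where

$$P_*(N)=\frac{\gamma_u+\gamma_pN}{\gamma_p}\,\ell,\qquad \ell=2\langle W\rangle+2\gamma\langle\rho^2\rangle+\frac{\kappa^2J}N .$$

Thus $\ell$ is the loss rate per atom, and $P_*(N)$ is the pump rate that sustains $N$ atoms.

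This balance says nothing about collective excitations. These are described by the *modes*, real Schwartz pairs $(u,v)$ with

$$L_-v=\omega u,\qquad L_+u=\omega v,\qquad\omega>0,\qquad\int uv=1.\tag{7}$$

The frequencies have finite multiplicity and tend to infinity. The usual Bogoliubov amplitudes are $p=(u+v)/2$ and $q=(u-v)/2$, so $uv=p^2-q^2$.

Both $(H_a-\omega)p$ and $(H_a+\omega)q$ are $O(\|p\|+\|q\|)$. As $\omega\to\infty$, it follows that $\|q\|\to0$ and $\|p\|\to1$. By Lemma 2(ii), $p\to0$ on bounded sets. In particular,

$$\sup_{\rm modes}(\|p\|^2+\|q\|^2)<\infty,\qquad\int Wuv\to W^\infty\quad(\omega\to\infty).\tag{8}$$

Standard first-order perturbation theory, as used for example in [15], suggests that the knife damps a mode at the rate $\varepsilon\int Wuv$. The gain needed to compensate the knife amplifies every mode at the rate $\varepsilon\langle W\rangle$. We are therefore led to compare $\langle W\rangle$ with

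$$D(W)=\inf_{\rm modes}\int Wuv\ \le\ W^\infty .$$

We say that *the laser is stable at $N$* if there is $c>0$ such that, for $P=P_*(N)$ and all sufficiently small $\varepsilon>0$, the following hold.

1. System (2) has a solution $(e^{-i\mu_\varepsilon t}a_\varepsilon,\,e^{-i\mu_\varepsilon t}b_\varepsilon,\,n_\varepsilon)$ with $(a_\varepsilon,b_\varepsilon,n_\varepsilon,\mu_\varepsilon)=(\phi,\kappa\beta,\ell/\gamma_p,\mu)+O(\varepsilon)$.
2. Every solution starting close enough to it in $\mathcal H$ exists for all $t>0$. It converges in $\mathcal H$, as $O(e^{-c\varepsilon t})$, to this solution with $a$ and $b$ multiplied by a common constant phase.

**Theorem 1.** *Let $d=1,2$ or $3$. Fix $N>0$, the parameters $U_a,U_b,U_{ab},G,k,\gamma,\kappa,\gamma_u,\gamma_p$, the detector, and any $w>0$. There is $L_*$ such that the laser is stable at $N$ for every knife with onset $L\ge L_*$ and $\langle W\rangle=w$.*

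The fraction of the atoms entering the laser mode that reach the detector is

$$\frac{\kappa^2J}{\kappa^2J+2\gamma\int\rho^3+2Nw}+O(\varepsilon).$$

Since $w$ is arbitrary, this can be brought as close as we like to the limit set by recombination alone.

In one dimension the knife need not be distant. Let $\tau(L)=N^{-1}\int_{r>L}\rho$.

**Theorem 2.** *Let $d=1$, and let $W$ be any knife whose onset satisfies $L\ge\sqrt{2\mu}$ and $\tau(L)<1/4$. Then the laser is stable at $N$ whenever $\gamma+\kappa^2$ is sufficiently small.*

## 4 Mode selection

For a mode, let $T(L)=\int_{r>L}uv$.

**Proposition 1.**

*(a) In each dimension, $\inf_{\rm modes}T(L)/\tau(L)\to\infty$ as $L\to\infty$.*

*(b) If $d=1$, $L\ge\sqrt{2\mu}$ and $\tau(L)<1/4$, then $T(L)>\tau(L)$ for every mode.*

*Proof.* Put $f=v/\phi$ and $g=u/\phi$, so that

$$\mathcal Lf=\omega g,\qquad(\mathcal L+2U_a\rho)g=\omega f.\tag{9}$$

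Define the energy density

$$\mathcal E=\tfrac14\rho(|\nabla f|^2+|\nabla g|^2)+U_a\rho^2g^2 .$$

There are no boundary terms at infinity below, because $u,v$ are Schwartz and $s,s'$ grow at most polynomially.

**Two identities.** Multiply the equations (9) by $\rho hf$ and $\rho hg$ respectively, integrate, and average. This gives

$$\omega\int h\,uv=\int h\,\mathcal E+\tfrac18\int\rho\nabla h\cdot\nabla(f^2+g^2).\tag{10}$$

In particular $\int\mathcal E=\omega$. The first of (9) alone gives $\frac12\int\rho|\nabla f|^2=\omega$.

The second identity uses a multiplier of Rellich–Morawetz type [16], adapted to the steady flow of atoms towards the knife. Let $h$ be the indicator function of $\{r>L\}$, and let $\tau=\tau(L)$. Set $\mathbf X=X(r)\hat r$, with

$$X=\tau Y\quad(r\le L),\qquad X=(1-\tau)\bar Y\quad(r\ge L).$$

This field is bounded and Lipschitz, and $\nabla\cdot(\rho\mathbf X)=\rho(\tau-h)$. Its Jacobian $\nabla\mathbf X$ has radial eigenvalue $X'$ and tangential eigenvalues $X/r$.

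Multiply the equations (9) by $\rho\mathbf X\cdot\nabla f$ and $\rho\mathbf X\cdot\nabla g$ respectively, and add. The terms are

$$
\begin{aligned}
\omega\int\rho\,\mathbf X\cdot\nabla(fg)&=\omega\int(h-\tau)uv,\\
\int\rho\,(\mathcal Lf)\,\mathbf X\cdot\nabla f&=\tfrac12\int\rho\,\nabla\mathbf X(\nabla f,\nabla f)+\tfrac14\int\rho(h-\tau)|\nabla f|^2,\\
U_a\int\rho^2\,\mathbf X\cdot\nabla g^2&=U_a\int(h-\tau+2sX)\rho^2g^2,
\end{aligned}
$$

together with the analogue of the second line for $g$. The terms proportional to $\tau$ cancel because $\int\mathcal E=\omega\int uv$. We obtain

$$\omega T(L)=\int_{r>L}\mathcal E+\tfrac12\int\rho\big[\nabla\mathbf X(\nabla f,\nabla f)+\nabla\mathbf X(\nabla g,\nabla g)\big]+2U_a\int sX\rho^2g^2.\tag{11}$$

**Part (b).** For $d=1$ we have $X'=\tau-h+2sX$. Subtracting $\omega\tau=\frac\tau2\int\rho f'^2$ from (11) gives

$$\omega(T-\tau)=\tfrac14\int\rho(4sX-h)f'^2+\tfrac14\int\rho(4sX-h+2\tau)g'^2+U_a\int(h+2sX)\rho^2g^2 .$$

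It suffices to show that $4sX>h$ for $r>0$. This is clear for $r<L$.

For $r\ge L\ge\sqrt{2\mu}$ we have $\phi''=(r^2+2U_a\rho-2\mu)\phi\ge0$. Hence $\phi(t)\ge\phi(r)[1-s(r)(t-r)]_+$ for $t\ge r$. Squaring and integrating gives $\bar Y\ge1/(3s)$. Therefore $4sX\ge\frac43(1-\tau)>1$.

**Part (a): a lower bound.** By (3) there is $L_0$, independent of the mode, such that $\bar Y'\ge-\frac14$ for $r\ge L_0$. For $L\ge L_0$, the region $r>L$ then contributes at least $\frac12\int_{r>L}\mathcal E$ to (11). Thus

$$\frac{\omega T(L)}{\tau(L)}\ge Q(L)+\frac1{2\tau(L)}\int_{r>L}\mathcal E,\tag{12}$$

where, with $\mathbf Y=Y\hat r$,

$$Q(L)=\int_{r<L}\Big\{\tfrac12\rho\big[\nabla\mathbf Y(\nabla f,\nabla f)+\nabla\mathbf Y(\nabla g,\nabla g)\big]+2U_asY\rho^2g^2\Big\}.$$

By Lemma 1 the integrand is at least $m\mathcal E$, where $m=2Y\min(1/r,s)$. This weight is positive for $r>0$ and tends to infinity. In particular $Q$ is nondecreasing, and $Q(L_1)>0$ for some $L_1\ge L_0$.

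**Part (a): a fixed mode.** We claim that $Q(L)\to\infty$. Suppose not, and let $S(r)$ be the integral of $f^2+g^2$ over directions at radius $r$. For $d=1$ this means the sum over $\pm r$. By (3), boundedness of $Q$ implies

$$\int^\infty r\,dr\oint\big(|\partial_rf|^2+|\partial_rg|^2\big)<\infty,\qquad\int_{r>L_1}\frac Yr\,\mathcal E<\infty.\tag{13}$$

The first bound and the Cauchy–Schwarz inequality give $S(r)=o(\ln r)$.

On the other hand, (10) with $h$ the indicator of $\{r>L\}$, together with (12), gives for $L\ge L_1$

$$\tfrac18S'(L)=\frac{\omega T(L)-\int_{r>L}\mathcal E}{\rho(L)L^{d-1}}\ \ge\ \frac{Q(L_1)\,\tau(L)}{\rho(L)L^{d-1}}-\frac{\int_{r>L}\mathcal E}{\rho(L)L^{d-1}} .$$

The first term on the right is a positive multiple of $\bar Y(L)\sim1/(2L)$. The second is integrable over $L>L_1$, by Fubini's theorem and (13), because

$$\int_{L_1}^r\frac{dL}{\rho(L)L^{d-1}}\sim\frac1{2\rho(r)r^d}=O(Y/r).$$

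Hence $S(r)\ge c_1\ln r-c_2$ with $c_1>0$. This contradiction proves the claim.

**Part (a): uniformity.** Given $A>0$, choose $r_A$ so that $m\ge A$ for $r\ge r_A$. Use (10) with a smooth $h$ that rises from $0$ to $1$ on $[r_A,r_A+1]$. Its last term equals

$$-\tfrac18\int(\Delta h-2sh')(u^2+v^2),$$

which is bounded by (8). Also $\int h\,uv\to1$ as $\omega\to\infty$. So there is $\omega_A$ such that $\int_{r>r_A}\mathcal E\ge\omega/2$ whenever $\omega>\omega_A$. For all these modes, (12) gives $T/\tau\ge A/2$ once $L\ge\max(L_0,r_A)$ and $2\tau(L)\le1/A$.

The modes with $\omega\le\omega_A$ form a compact set, on which $Q(L)$ is continuous and increases pointwise to infinity. It therefore does so uniformly. ∎

As a check, the dipole mode $u\propto-\partial_1\phi$, $v\propto x_1\phi$ has $T/\tau=1+L/(d\,\bar Y(L))\sim2L^2/d$ at every interaction strength.

A knife is a positive superposition of steps, so $\int Wuv=\int T(L')W'(L')\,dL'$ and $\langle W\rangle=\int\tau(L')W'(L')\,dL'$. Part (a) therefore shows that, uniformly over knives with onset $L$,

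$$D(W)/\langle W\rangle\to\infty\qquad(L\to\infty).\tag{14}$$

Under the hypotheses of Theorem 2, part (b) and (8) give $D(W)>\langle W\rangle$.

## 5 Steady state operation

We now justify the comparison of rates for the full nonlinear system.

**Proposition 2.** *There is a constant $C_0$, independent of $W$, $\gamma$ and $\kappa$, such that the laser is stable at $N$ whenever*

$$P_*'(N)>0\qquad\text{and}\qquad M:=D(W)-\langle W\rangle-C_0(\gamma+\kappa^2)>0 .$$

*Proof.* Throughout, $C$ is independent of $W,\gamma,\kappa$. Terms written $O(\varepsilon)$ or $o(1)$ refer to $\varepsilon\to0$ with everything else fixed.

**Existence.** Treat the frequency and the gain $\Gamma=\frac12\varepsilon\gamma_pn$ as unknowns. Impose $\|a\|^2=N'$ and $\operatorname{Im}\langle\phi,a\rangle=0$, with $N'$ near $N$. By Lemma 3, applying $B^{-1}$ turns the stationary beam equation into a smooth equation in $\Sigma^2$.

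At $\varepsilon=0$ the laser mode equation does not involve $b$, and its linearisation is

$$(u,v,\delta\mu,\delta\Gamma)\mapsto\big(L_+u-\delta\mu\,\phi,\ L_-v+\delta\Gamma\,\phi,\ 2\langle\phi,u\rangle,\ \langle\phi,v\rangle\big).$$

This is invertible for $u,v\in\Sigma^4$. The implicit function theorem gives a solution smooth in $(\varepsilon,N')$.

Since $\Gamma=0$ at $\varepsilon=0$, the quantity $n=2\Gamma/(\varepsilon\gamma_p)$ is also smooth. The condition $\mathcal R=0$ shows that the required pump rate $(\gamma_u+\gamma_pN')n$ equals $P_*(N')$ at $\varepsilon=0$. As $P_*'(N)\ne0$, we can choose $N'=N+O(\varepsilon)$ to make it exactly $P_*(N)$.

**Linearisation.** In the rotating frame, a perturbation $(\eta,\xi,\nu)$ of this state obeys

$$
\begin{aligned}
\partial_t\eta&=-i\big[(H_a+2U_a|a_\varepsilon|^2-\mu_\varepsilon)\eta+U_aa_\varepsilon^2\bar\eta\big]+\varepsilon\big[(\tfrac12\gamma_pn_\varepsilon-W)\eta+\tfrac12\gamma_p\nu a_\varepsilon+V_1\eta+V_2\xi\big],\\
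\partial_t\xi&=(B+O(\varepsilon))\xi+V_3\eta,\\
\dot\nu&=-(\gamma_u+\gamma_p\|a_\varepsilon\|^2)\nu-2\gamma_pn_\varepsilon\operatorname{Re}\langle a_\varepsilon,\eta\rangle .
\end{aligned}\tag{15}
$$

The $V_j$ are real-linear multiplication operators. Since $b_\varepsilon=\kappa\beta+O(\varepsilon)$, they satisfy

$$\|V_1\|\le C(\gamma+\kappa^2)+O(\varepsilon),\qquad\|V_2\|,\|V_3\|\le C\kappa+O(\varepsilon).$$

Call the generator of (15) $\mathcal A_\varepsilon$.

**Essential spectrum.** Let $\mathcal D$ generate the part of (15) that survives far from the trap:

$$
\begin{aligned}
\partial_t\eta&=-i(H_a-\mu_\varepsilon)\eta-\varepsilon\sigma\eta-i\varepsilon\kappa e^{ik\cdot x}\xi,\qquad\sigma=W^\infty-\tfrac12\gamma_pn_\varepsilon,\\
\partial_t\xi&=-i(H_b-\mu_\varepsilon)\xi-W_b^\infty\xi-i\kappa e^{-ik\cdot x}\eta,\\
\dot\nu&=-(\gamma_u+\gamma_p\|a_\varepsilon\|^2)\nu .
\end{aligned}
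$$

For $0<\alpha<\sigma$, let $S_a$ and $S_b$ be the suprema of $e^{\varepsilon\alpha t}\|\eta\|_{\Sigma^2}$ and $e^{\varepsilon\alpha t}\|\xi\|_{\Sigma^2}$ on a finite time interval. For small $\varepsilon$, Duhamel's formula gives

$$S_a\le\|\eta(0)\|_{\Sigma^2}+\frac{C\kappa}{\sigma-\alpha}S_b,\qquad S_b\le C\|\xi(0)\|_{\Sigma^2}+C\kappa S_a .$$

Thus $e^{t\mathcal D}=O(e^{-\varepsilon\alpha t})$ if $\sigma-\alpha>C^2\kappa^2$. Since $W^\infty\ge D(W)$, we may take $\alpha=M/2$ when $C_0$ is large enough.

The difference $\mathcal A_\varepsilon-\mathcal D$ consists of finite-rank terms and multiplications by functions in $\Sigma^2$. By Lemma 2, $e^{t\mathcal A_\varepsilon}-e^{t\mathcal D}$ is compact. It remains to locate the eigenvalues with $\operatorname{Re}\lambda\ge-\varepsilon M/2$.

**Eigenvalues near zero.** The operator $\mathcal A_0$ is block triangular, and its beam and reservoir blocks are invertible. Because $\mu_N>0$, zero is an isolated eigenvalue of algebraic multiplicity two. The generalised eigenspace is spanned by the phase direction and by $y_0$, the $N$-derivative of (5) at fixed $P$.

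Since $\mathcal A_\varepsilon-\mathcal A_0$ is bounded with norm $O(\varepsilon)$, exactly two eigenvalues lie near zero. One is zero itself, with eigenvector $y_1=(ia_\varepsilon,ib_\varepsilon,0)$. Call the other $\lambda_2$, and let $y_2$ be the image of $y_0$ under the Riesz projection for this pair. Then $y_2\to y_0$ and $\mathcal A_\varepsilon y_2=\lambda_2y_2+{\rm const}\cdot y_1$.

Apply the functional $2\operatorname{Re}\langle a_\varepsilon,\eta\rangle$. It annihilates $y_1$ and tends to $1$ on $y_2$. By the linearisation of (4), its value on $\mathcal A_\varepsilon y_2$ is $\varepsilon$ times the derivative of $\mathcal R$ along $y_2$. Equation (6) now gives

$$\lambda_2=-\varepsilon\,\frac{\gamma_pN\,P_*'(N)}{\gamma_u+\gamma_pN}+o(\varepsilon)<0.\tag{16}$$

**Other eigenvalues.** Suppose that along a sequence $\varepsilon\to0$ there is a further eigenvalue with $\operatorname{Re}\lambda\ge-\varepsilon M/2$. By the previous step $\lambda$ stays away from zero. Its real part is bounded, since $\mathcal A_\varepsilon$ is a uniformly bounded perturbation of a skew-adjoint operator in $L^2$. By conjugation we may assume $\operatorname{Im}\lambda\le0$.

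Complexify by replacing $(\eta,\bar\eta)$ with independent functions $(p,q)$. Lemma 3 gives $\|\xi\|\le(C\kappa+o(1))(\|p\|+\|q\|)$, and

$$\nu=-\frac{\gamma_pn_\varepsilon\int(\bar a_\varepsilon p+a_\varepsilon q)}{\lambda+\gamma_u+\gamma_p\|a_\varepsilon\|^2}.$$

We may therefore normalise $\|p\|^2+\|q\|^2=1$.

Pair the equations for $p$ and $q$ with $p$ and $-q$, and take real parts. The first bracket in (15) cancels exactly, leaving

$$\frac{\operatorname{Re}\lambda}\varepsilon\big(\|p\|^2-\|q\|^2\big)\le\int\big(\tfrac12\ell-W\big)\big(|p|^2-|q|^2\big)+C(\gamma+\kappa^2)+C|\nu|+o(1).\tag{17}$$

After passing to a subsequence there are two cases.

- If $|\lambda|\to\infty$, then $\nu\to0$. As in the derivation of (8), $\|q\|\to0$ and $p\to0$ on bounded sets. The integral in (17) tends to $\frac12\ell-W^\infty$.
- If $\lambda$ converges, then $(p,q)$ is bounded in $\Sigma^2$ and a subsequence converges in $L^2$. The limit is a Bogoliubov eigenvector with $\omega>0$, whose real and imaginary parts are multiples of modes. Again $\nu\to0$, because $\omega\int\phi u=\int\phi L_-v=0$. By (8), the limit of $\|p\|^2-\|q\|^2$ is bounded below by a constant depending only on $\phi$ and $U_a$.

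Now $\frac12\ell\le\langle W\rangle+C(\gamma+\kappa^2)$. In both cases (17) therefore gives

$$\limsup\frac{\operatorname{Re}\lambda}\varepsilon\le\langle W\rangle-D(W)+C(\gamma+\kappa^2)\le-M$$

if $C_0$ is large enough. This is a contradiction.

**Nonlinear stability.** We have shown that $\mathcal H=\mathbb Ry_1\oplus\mathcal H_s$, with $e^{t\mathcal A_\varepsilon}=O(e^{-2c\varepsilon t})$ on $\mathcal H_s$ for some $c>0$ independent of $\varepsilon$. Choose $t_1$ so that its norm there is at most $\frac12e^{-c\varepsilon t_1}$.

Every point near the circle of steady states is uniquely a rotation, by a phase $\theta$, of $(a_\varepsilon,b_\varepsilon,n_\varepsilon)+y$ with $y\in\mathcal H_s$ small. The flow is smooth and commutes with phase rotations. Over a time $t_1$ it therefore replaces $y$ by $e^{t_1\mathcal A_\varepsilon}y+O(\|y\|_{\mathcal H}^2)$ and changes $\theta$ by $O(\|y\|_{\mathcal H}^2)$. For small $y$, iteration gives global existence, decay of $y$ at the rate $c\varepsilon$, and convergence of $\theta$ at least as fast. ∎

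**Proof of Theorem 1.** With $\langle W\rangle=w$ fixed, (14) makes $M$ positive for large $L$. By Lemma 1,

$$\partial_N\langle W\rangle=2\langle Wz\rangle-w/N\ \ge\ \big(2z(L)-1/N\big)w\ \to\ \infty .$$

All other terms in $P_*'(N)$ are independent of the knife. Hence $P_*'(N)>0$ for large $L$, and Proposition 2 applies. ∎

**Proof of Theorem 2.** We know that $D(W)>\langle W\rangle$. Since $\langle z\rangle=1/(2N)$,

$$\partial_N\langle W\rangle=2\big(\langle Wz\rangle-\langle W\rangle\langle z\rangle\big)\ge0,$$

because $W$ and $z$ are both nondecreasing. Both hypotheses of Proposition 2 therefore hold at $\gamma=\kappa=0$, and so for small $\gamma+\kappa^2$. ∎

### A spatially resolved reservoir

In the pump model of [6], the reservoir is a diffusing density in which the laser mode can burn a hole. In our scaling the gain is $\frac12\varepsilon\gamma_pn(x,t)$, and

$$\partial_tn=P\chi-\gamma_un-\gamma_p|a|^2n+\vartheta\Delta n.\tag{18}$$

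Here $\vartheta>0$, and the pumping region is described by a nonzero $\chi\ge0$ in $C_c^\infty$. Put $n_1=(\gamma_u+\gamma_p\rho-\vartheta\Delta)^{-1}\chi>0$.

**Theorem 3.** *Theorem 1 holds for the reservoir (18), with $n\in\Sigma^2$, pump rate $P_*=N\ell/(\gamma_p\int n_1\rho)$ and limiting reservoir density $P_*n_1$.*

*Proof.* The heat semigroup grows polynomially on $\Sigma^2$, and $Ke^{t\vartheta\Delta}$ is compact there for $t>0$ and $K\in\Sigma^2$. As in Lemma 3, the reservoir block decays exponentially. The proof of Proposition 2 then needs four changes.

1. In the existence step, eliminate $n$ and use $\varepsilon P$ as the unknown in place of $\Gamma$. The linearisation is invertible because $\int n_1\rho>0$.
2. The gain profile now lies in $\Sigma^2$. It joins the compact part, and $\sigma=W^\infty$.
3. Equation (16) becomes $\lambda_2=-\varepsilon\gamma_pP_*'\int n_1\rho+o(\varepsilon)$.
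4. We have $\|\nu\|\le CP_*(\|p\|+\|q\|)$. The gain and reservoir terms in (17) are therefore bounded by $CP_*$.

Once $w$ is fixed, $P_*$ does not depend on the knife. So stability holds when $P_*'>0$ and $D(W)$ exceeds a constant independent of the knife. Both conditions hold for large $L$, exactly as before. ∎

One- and two-body losses of order $\varepsilon$, as in [6], may also be added. They change only $\ell$ and constants that are independent of the knife.

## 6 Linewidth

Convergence in $\Sigma^2$ implies uniform convergence in space. For every solution attracted to the steady state, and all $x,x',t'$,

$$\lim_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}\Psi_b^*(x,t)\,\Psi_b(x',t+t')\,dt=\varepsilon\,b_\varepsilon^*(x)\,b_\varepsilon(x')\,e^{-i\mu_\varepsilon t'} .$$

The beam is thus first-order coherent along its whole length, and its temporal spectrum is a single line at $\mu_\varepsilon$. The dynamical linewidth considered in [3] vanishes, and density fluctuations decay exponentially. Any remaining linewidth must come from noise that the mean field equations omit.

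## 7 Conclusion

We have proved that a weakly pumped atom laser, with its reservoir, Raman coupler and falling beam, has a stable single-mode state at every positive scattering length in up to three dimensions. Three-body recombination is permitted but not needed. An edge absorber supplies the mode selection, and it can do so at an arbitrarily small cost in flux, even when the reservoir suffers spatial hole burning.

The stability we obtain is local, and for $d>1$ the trap is isotropic. We have not computed $L_*$ or the admissible range of $\varepsilon$, so we make no claim about the particular parameter values simulated in [3].
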